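# A short proof of the Nicolás–Saorín theorem on fully faithful derived Hom functors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $T$ be a complex of $B$-$A$-bimodules with $B\simeq\mathbf R\mathrm{Hom}_A(T,T)$. Nicolás and Saorín characterized when $\mathbf R\mathrm{Hom}_A(T,-)$ is fully faithful and preserves compact objects. We give a short proof of their whole theorem over an arbitrary commutative ground ring. The passage between left and right modules uses a single cycle in $P\otimes_BT$, where $P$ is a perfect complex. We use no bimodule resolutions, no Brown representability and no classification of recollements. The argument also removes a projectivity hypothesis from a second theorem of their paper.

## 1. The theorem

Let $k$ be a commutative ring. Algebras are associative unital $k$-algebras, and modules are right modules unless stated otherwise. We write $D(R)$ for the unbounded derived category of a (dg) algebra $R$.

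An object $X$ is *exceptional* if $\mathrm{Hom}(X,X[n])=0$ for $n\ne0$, and *compact* if $\mathrm{Hom}(X,-)$ preserves coproducts. We write $\mathrm{thick}(X)$, respectively $\mathrm{Loc}(X)$, for the smallest strictly full triangulated subcategory containing $X$ and closed under summands, respectively coproducts.

A *recollement* $\mathcal D'\equiv\mathcal D\equiv\mathcal D''$ [BBD] consists of triangulated functors $i_*:\mathcal D'\to\mathcal D$ and $j^*:\mathcal D\to\mathcal D''$ with adjoints $i^*\dashv i_*\dashv i^!$ and $j_!\dashv j^*\dashv j_*$. The functors $i_*,j_!,j_*$ must be fully faithful, $i^!j_*$ must vanish, and the counits and units must fit into triangles
$$j_!j^*X\to X\to i_*i^*X\to,\qquad i_*i^!X\to X\to j_*j^*X\to.$$
Then $i_*$ is an equivalence onto $\ker j^*$, and it may be replaced by any other triangulated equivalence onto $\ker j^*$.

A morphism of dg algebras $f:B\to C$ is a *homological epimorphism* if multiplication $C\otimes^{\mathbf L}_BC\to C$ is an isomorphism in $D(C)$.

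Fix algebras $A,B$ and a complex $T$ of $B$-$A$-bimodules. There are two adjoint pairs:
$$F=-\otimes_B^{\mathbf L}T:\ D(B)\rightleftarrows D(A)\ :G=\mathbf R\mathrm{Hom}_A(T,-),$$
$$F'=T\otimes_A^{\mathbf L}-:\ D(A^{op})\rightleftarrows D(B^{op})\ :G'=\mathbf R\mathrm{Hom}_{B^{op}}(T,-).$$
Consider the hypothesis

- **(H)** $T_A$ is exceptional and the canonical map $B\to\mathrm{End}_{D(A)}(T)$ is bijective,

and the following conditions, numbered as in [NS14, Theorem 4.18].

- **(1)** ${}_BT$ is compact and exceptional in $D(B^{op})$, and the canonical map $A\to\mathrm{End}_{D(B^{op})}(T)^{op}$ is bijective.
- **(1′)** There is a recollement $\mathcal D'\equiv D(B^{op})\equiv D(A^{op})$ with $j_!=F'$.
- **(2)** $G$ is fully faithful and preserves compact objects.
- **(3)** $A\in\mathrm{thick}(T_A)$.
- **(4)** $F$ has a fully faithful left adjoint.
- **(5)** There is a recollement $\mathcal D'\equiv D(B)\equiv D(A)$ with $j_*=G$.

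**Theorem.**

**(a)** *For every $T$, conditions (1), (1′), (4) and (5) are equivalent. In each of the two recollements, $\mathcal D'$ is equivalent to the derived category of a dg algebra.*

**(b)** *If (H) holds, all six conditions are equivalent.*

**(c)** *Suppose that the conditions in (a) hold and that $B$ is $k$-flat. Then there is a homological epimorphism of dg algebras $f:B\to C$ such that $i_*$ can be taken to be restriction of scalars, namely $D(C)\to D(B)$ in (5) and $D(C^{op})\to D(B^{op})$ in (1′).*

### Previous results

With (H) assumed throughout, this is the main theorem of Nicolás and Saorín [NS14, Theorem 4.18]. They give a version for dg categories in [NS18, §6]. Here, as in [NS14], $A$ and $B$ are ordinary algebras.

Bazzoni, Mantese and Tonolo [BMT] had proved that $G$ is fully faithful for good tilting modules. Chen and Xi [CX] showed that for good $1$-tilting modules $C$ can be an ordinary ring.

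Yang [Y] gave a short proof of (3)⇒(5) for dg categories over a field. It uses a bimodule resolution and obtains the recollement from [NS09]. Bazzoni and Pavarin [BP] constructed recollements from compact exceptional objects, following Jørgensen [J]. Recently Pan and Xu [PX] obtained the recollement for big tilting complexes from a double centralizer argument and Jørgensen's theorem, as a step towards describing $\ker F$ by an exact category.

### What is new

The main contribution is the proof. Its central step, Lemma 3, translates the left-module condition (1) into a property of a single compact object of $D(B)$. We never need an $A$-action on this object, so derived categories of bimodules do not appear.

| Step | Tools in [NS14] | Here |
|---|---|---|
| Passing between left and right modules | Biduality, bimodule resolutions and comparison of derived bifunctors (3.3–3.10) | Two formulas for one cycle (Lemma 3) |
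| Existence of adjoints, and $\mathcal D'\simeq D(C)$ | Brown representability, its dual, and Keller's Morita theorem | Dévissage and two cones (Lemmas 1 and 2) |
| The homological epimorphism | The classification theorem of [NS09] | A tensor algebra and an explicit homotopy (§5) |

The proof also gives more than [NS14]. Without (H), the implication (5)⇒(1) is proved in [NS14, Theorem 4.6] only when $A$ is $k$-projective. Part (a) removes that assumption.

Several ingredients are known, and we prove them in the form we need. Lemma 1 is a variant of Keller's dévissage [K, Lemma 4.2]. Lemma 2 is standard and follows Keller's Morita argument [K, Theorem 4.3]; compare [J]. The equivalence $\mathrm{thick}(B)\simeq\mathrm{thick}(T)$ is also used in [Y], and our step (2)⇒(3) is that of [NS14]. The algebra in §5 is an instance of Drinfeld's dg quotient [D]; see also [CC, §5] and [BCL, §9].

### Foundations

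Besides elementary properties of complexes, triangles and adjunctions, we use only the following standard facts. See [K] for the first three, and [N, Lemma 5.3.6] for the last.

- **(S1)** Dg modules have homotopically projective and homotopically injective resolutions. If $X$ is homotopically projective, then morphisms out of $X$ in $D(R)$ are homotopy classes of chain maps, and $X\otimes_R-$ preserves quasi-isomorphisms. The derived tensor and Hom functors of a dg bimodule, computed by resolving the variable, form an adjoint pair.
- **(S2)** For a dg algebra $R$, we have $\mathrm{Hom}(R,X[n])=H^nX$ and $D(R)=\mathrm{Loc}(R)$.
- **(S3)** For an algebra $R$, the compact objects of $D(R)$ form $\mathrm{thick}(R)$. Up to isomorphism they are the *perfect complexes*, by which we mean bounded complexes of finitely generated projective modules.
- **(S4)** An adjoint of a triangulated functor is triangulated, and the unit and counit are compatible with the shift.

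## 2. Two formal lemmas

Say that a triangulated functor $\Phi$ is *bijective on* $(X,Y)$ if
$$\Phi:\mathrm{Hom}(X,Y[n])\longrightarrow\mathrm{Hom}(\Phi X,\Phi Y[n])$$
is bijective for every $n\in\mathbb Z$.

**Lemma 1.** *Let $R$ be a dg algebra, $\mathcal E$ a triangulated category with coproducts, and $\Phi:D(R)\to\mathcal E$ a triangulated functor preserving coproducts. Suppose that $P$ and $\Phi P$ are compact and that $\Phi$ is bijective on $(P,R)$. Then $\Phi$ is fully faithful on $\mathrm{Loc}(P)$. If moreover $\mathrm{Loc}(\Phi P)=\mathcal E$, then $\Phi$ has a fully faithful left adjoint.*

*Proof.* The objects $Y$ such that $\Phi$ is bijective on $(P,Y)$ form a triangulated subcategory, by the five lemma. It contains $R$, and it is closed under coproducts because $P$ and $\Phi P$ are compact. So it is all of $D(R)$.

Likewise, the objects $X$ such that $\Phi$ is bijective on $(X,Y)$ for all $Y$ form a triangulated subcategory closed under coproducts. It contains $P$, hence $\mathrm{Loc}(P)$. This proves the first claim.

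The essential image of $\mathrm{Loc}(P)$ contains $\Phi P$ and is closed under shifts and coproducts. By fullness it is closed under cones. So if $\mathrm{Loc}(\Phi P)=\mathcal E$, then $\Phi:\mathrm{Loc}(P)\to\mathcal E$ is an equivalence. A quasi-inverse $L$ is fully faithful and satisfies
$$\mathrm{Hom}(LM,Y)\cong\mathrm{Hom}(\Phi LM,\Phi Y)\cong\mathrm{Hom}(M,\Phi Y),$$
naturally in $M\in\mathcal E$ and $Y\in D(R)$. ∎

**Lemma 2.** *Let $R,S$ be algebras. Let $j^*:D(R)\to D(S)$ be a triangulated functor that preserves coproducts and has a fully faithful left adjoint $j_!$. Then $j_!$ and $j^*$ belong to a recollement $D(C)\equiv D(R)\equiv D(S)$ for some dg algebra $C$.*

*Proof.* The subcategory $\mathcal K=\ker j^*$ is triangulated and closed under coproducts. For $X\in D(R)$, complete the counit to a triangle
$$j_!j^*X\to X\to X'\to.\tag{2.1}$$
Since $j_!$ is fully faithful, $j^*$ inverts the counit, so $X'\in\mathcal K$. By adjunction there are no nonzero maps from the image of $j_!$ to $\mathcal K$. Hence $\mathrm{Hom}(X',K)\cong\mathrm{Hom}(X,K)$ for $K\in\mathcal K$. Thus the inclusion of $\mathcal K$ has a left adjoint, with unit $X\to X'$.

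*The functors $i^*,i_*,i^!$.* Take $X=R$, and let $Y$ be a homotopically projective resolution of $R'$. Then
$$\mathrm{Hom}(Y,K[n])\cong H^nK\quad\text{naturally in }K\in\mathcal K,\tag{2.2}$$
so $Y$ is compact in $\mathcal K$. Let $C=\mathrm{Hom}_R^\bullet(Y,Y)$ be its endomorphism dg algebra, and put
$$i_*=-\otimes_C^{\mathbf L}Y,\qquad i^!=\mathbf R\mathrm{Hom}_R(Y,-).$$
Since $i_*C=Y$, the functor $i_*$ takes values in $\mathcal K$, by (S2). It is bijective on $(C,C)$ because $H^nC=\mathrm{Hom}(Y,Y[n])$. By Lemma 1, with $\mathcal E=\mathcal K$ and $P=C$, it is fully faithful. Completing its counit therefore gives a triangle
$$i_*i^!X\to X\to X''\to\qquad\text{with } i^!X''=0.\tag{2.3}$$
If $X\in\mathcal K$, then $X''\in\mathcal K$, and (2.2) gives $H^nX''\cong H^n(i^!X'')=0$ for all $n$. So $i_*$ is an equivalence onto $\mathcal K$. Consequently it has a left adjoint $i^*$, and (2.1) is the first recollement triangle.

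*The functor $j_*$.* Let $Z\in\ker i^!$. By adjunction $\mathrm{Hom}(\mathcal K,Z)=0$. So (2.1) shows that the map induced by $j^*$,
$$\mathrm{Hom}(X,Z)\longrightarrow\mathrm{Hom}(j_!j^*X,Z)\cong\mathrm{Hom}(j^*X,j^*Z),\tag{2.4}$$
is bijective for every $X$. Also, $j^*$ inverts $X\to X''$, so every $M\in D(S)$ satisfies $M\cong j^*j_!M\cong j^*((j_!M)'')$. Hence $j^*:\ker i^!\to D(S)$ is an equivalence.

By (2.4), a quasi-inverse $j_*$ is a fully faithful right adjoint of $j^*$, and $i^!j_*=0$. The map $X\to X''$ is inverted by $j^*$ and has its target in the essential image of $j_*$. It is therefore isomorphic to the unit $X\to j_*j^*X$, and (2.3) is the second recollement triangle. ∎

## 3. One cycle, read in two ways

Let $P$ be a perfect complex of right $B$-modules, and put $P^*=\mathrm{Hom}_B^\bullet(P,B)$. This is a perfect complex of left $B$-modules, and every such complex arises in this way up to isomorphism. For complexes $X$ of right modules and $N$ of left modules, evaluation gives the usual isomorphisms of complexes, with Koszul signs:
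$$X\otimes_BP^*\cong\mathrm{Hom}_B^\bullet(P,X),\qquad P\otimes_BN\cong\mathrm{Hom}_{B^{op}}^\bullet(P^*,N).\tag{3.1}$$

A cycle $u=\sum p_i\otimes t_i$ of degree $0$ in $FP=P\otimes_BT$ defines two chain maps:
$$\alpha_u:A\to FP,\quad a\mapsto\sum p_i\otimes t_ia,\qquad\qquad\beta_u:P^*\to T,\quad q\mapsto\sum q(p_i)t_i.$$
The first is right $A$-linear and the second is left $B$-linear. Every morphism $A\to FP$ in $D(A)$ is of the form $\alpha_u$. By (3.1), every morphism $P^*\to T$ in $D(B^{op})$ is of the form $\beta_u$.

**Lemma 3.** *Condition (1) is equivalent to the following condition.*

- **(0)** *There is a compact $P\in D(B)$ such that $FP\cong A$ and $F$ is bijective on $(P,B)$.*

*Proof.* We show that both conditions are equivalent to

- **(∗)** there is a pair $(P,u)$ as above such that $\alpha_u$ and $\beta_u$ are both quasi-isomorphisms.

For any pair $(P,u)$, the maps $H^n\beta_u$ and $H^n\alpha_u$ factor as follows:
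$$H^n\beta_u:\quad H^nP^*=\mathrm{Hom}_{D(B)}(P,B[n])\xrightarrow{\ F\ }\mathrm{Hom}_{D(A)}(FP,T[n])\xrightarrow{\ -\circ\alpha_u\ }H^nT,\tag{3.2}$$
$$H^n\alpha_u:\quad H^nA=\mathrm{Hom}_{D(A^{op})}(A,A[n])\xrightarrow{\ F'\ }\mathrm{Hom}_{D(B^{op})}(T,T[n])\xrightarrow{\ -\circ\beta_u\ }H^n(FP).\tag{3.3}$$
Here $H^nT=\mathrm{Hom}_{D(A)}(A,T[n])$, and $H^n(FP)=\mathrm{Hom}_{D(B^{op})}(P^*,T[n])$ by (3.1).

To check (3.2), note that $F$ sends an $n$-cycle $q\in P^*$ to the map $p\otimes t\mapsto q(p)t$, whose value at $\alpha_u(1)=u$ is $\beta_u(q)$. In (3.3) the source vanishes unless $n=0$. In that case $F'$ sends $a\in A$ to right multiplication by $a$ on $T$. Its composite with $\beta_u$ is $\beta_{ua}$, which corresponds to the cycle $ua=\alpha_u(a)$.

Now, for perfect $P$, we have $FP\cong A$ exactly when some $\alpha_u$ is a quasi-isomorphism. For such $u$, (3.2) shows that $F$ is bijective on $(P,B)$ if and only if $\beta_u$ is a quasi-isomorphism. Thus (0)⇔(∗).

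Condition (1) says that ${}_BT$ is compact and $F'$ is bijective on $(A,A)$. By (S3), ${}_BT$ is compact exactly when $\beta_u$ is a quasi-isomorphism for some pair $(P,u)$. For such a pair, (3.3) shows that $F'$ is bijective on $(A,A)$ if and only if $\alpha_u$ is a quasi-isomorphism. Thus (1)⇔(∗). ∎

## 4. Proof of (a) and (b)

### Part (a)

Lemma 3 gives (1)⇔(0).

**(0)⇒(4).** Apply Lemma 1 to $F$. The object $FP\cong A$ is compact and $\mathrm{Loc}(A)=D(A)$.

**(4)⇒(0).** Let $L$ be the fully faithful left adjoint, and put $P=LA$. The functor $\mathrm{Hom}(P,-)\cong H^0F$ preserves coproducts, so $P$ is compact. The unit $\eta:A\to FP$ is invertible. The adjunction bijection is $g\mapsto F(g)\circ\eta$, so $F$ is bijective on $(P,B)$.

**(4)⇔(5).** Given (4), apply Lemma 2 to $j^*=F$. By uniqueness of adjoints we may take $j_*=G$. Conversely, $j_*=G$ forces $j^*\cong F$, and then $j_!$ is a fully faithful left adjoint of $F$.

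**(1)⇔(1′).** We have $H^nG'(N)=\mathrm{Hom}(T,N[n])$, so $G'$ preserves coproducts if and only if ${}_BT$ is compact. Given (1), Lemma 1 with $\Phi=F'$ and $P=A$ shows that $F'$ is fully faithful. Lemma 2 with $j^*=G'$ and $j_!=F'$ then gives (1′). Conversely, given (1′), the functor $F'$ is bijective on $(A,A)$. Also $G'\cong j^*$ has a right adjoint, so it preserves coproducts. This is (1).

In any recollement as in (5) or (1′), $\mathcal D'$ is equivalent to $\ker F$ or $\ker G'$ respectively. By Lemma 2, each kernel is equivalent to the derived category of a dg algebra. ∎

### Part (b)

Hypothesis (H) says that $F$ is bijective on $(B,B)$. By adjunction, this means that the unit $B\to GFB$ is an isomorphism. By the triangle identity, the counit is then invertible at $FB=T$. The objects at which the unit, or the counit, is invertible form a thick subcategory. Hence $F$ and $G$ restrict to quasi-inverse equivalences
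$$\mathrm{thick}(B)\simeq\mathrm{thick}(T_A).\tag{4.1}$$

**(0)⇒(2).** By part (a), condition (5) holds, so $G$ is fully faithful. By (4.1), $GA\cong GFP\cong P$ is compact. Thus $G$ maps $\mathrm{thick}(A)$ into $\mathrm{thick}(B)$.

**(2)⇒(3).** We have $GA\in\mathrm{thick}(B)$, so $A\cong FGA\in\mathrm{thick}(T_A)$.

**(3)⇒(0).** Take $P=GA$ and use (4.1). ∎

## 5. Proof of (c)

Choose a perfect complex $P$ and a quasi-isomorphism $P^*\to{}_BT$. Tensoring over $B$ with $P$ or $P^*$ preserves quasi-isomorphisms. So (S1) and (3.1) give
$$\ker F=\{X: X\otimes_BP^*\text{ is acyclic}\},\qquad\ker G'=\{N:P\otimes_BN\text{ is acyclic}\}.$$
We construct $f:B\to C$ such that restriction of scalars gives equivalences $D(C)\simeq\ker F$ and $D(C^{op})\simeq\ker G'$.

**The algebra.** Let $V=P^*\otimes_kP$. Evaluation $\varepsilon:V\to B$, $q\otimes p\mapsto q(p)$, is a chain map of $B$-bimodules. Form the graded tensor algebra
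$$C=\bigoplus_{m\ge0}V[1]^{\otimes_Bm}.$$
Let $f:B\to C$ be the inclusion of the summand $m=0$. Let $s:V\to C$ be the inclusion of the summand $m=1$, a map of degree $-1$. Define $d$ to be the graded derivation of $C$ that vanishes on $B$ and satisfies
$$d(sv)=\varepsilon(v)-s(dv).\tag{5.1}$$
The derivation $d^2$ vanishes on $B$, and $d^2(sv)=-\varepsilon(dv)=0$. So $C$ is a dg algebra and $f$ is a morphism of dg algebras.

**Step 1: restriction takes values in the kernels.** Let $e\in P\otimes_BP^*$ be the $0$-cycle corresponding to $1_P$ under (3.1). The map
$$\kappa:P\to P\otimes_BV,\qquad x\mapsto e\otimes x,$$
is a right $B$-linear chain map, and $(1\otimes\varepsilon)\kappa(x)=x\otimes1$. Put $h=(1\otimes s)\kappa:P\to P\otimes_BC$, where $(1\otimes s)(p\otimes v)=(-1)^{|p|}p\otimes sv$. By (5.1),
$$(dh+hd)(x)=x\otimes1.$$
Hence $x\otimes c\mapsto h(x)c$ is a contracting homotopy of the right dg $C$-module $P\otimes_BC$. For every right dg $C$-module $M$ and left dg $C$-module $N$, the complexes
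$$M\otimes_BP^*\cong\mathrm{Hom}_C^\bullet(P\otimes_BC,M),\qquad P\otimes_BN\cong(P\otimes_BC)\otimes_CN$$
are therefore acyclic.

**Step 2: for $X\in\ker F$, the map $X\to X\otimes_BC$ is a quasi-isomorphism.** Since $B$ is $k$-flat, $P$ is a bounded complex of flat $k$-modules. So
$$X\otimes_BV=(X\otimes_BP^*)\otimes_kP$$
is acyclic. In particular it lies in $\ker F$ again. By induction, $X\otimes_BV^{\otimes_Bm}$ is acyclic for every $m\ge1$.

Tensor length gives an exhaustive increasing filtration of $X\otimes_BC$ by subcomplexes. Its first term is $X$, and its successive quotients are shifts of these acyclic complexes. Cohomology commutes with directed unions, so the claim follows.

The same argument, using $V\otimes_BN=P^*\otimes_k(P\otimes_BN)$, shows that $N\to C\otimes_BN$ is a quasi-isomorphism for $N\in\ker G'$.

**Conclusion.** Restriction $f_*:D(C)\to D(B)$ has left adjoint $-\otimes_B^{\mathbf L}C$. Step 2, applied to homotopically projective resolutions, shows that the unit is invertible on $\ker F$. By Step 1, it is thus invertible at every $f_*M$. The triangle identity shows that $f_*$ inverts the counit. Since $f_*$ reflects isomorphisms, the counit is invertible.

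Therefore $f_*$ is fully faithful with essential image $\ker F$. The counit at $C$ is the multiplication $C\otimes_B^{\mathbf L}C\to C$, so $f$ is a homological epimorphism. In the same way, restriction is an equivalence from $D(C^{op})$ onto $\ker G'$. These two functors can therefore serve as $i_*$ in (5) and (1′). ∎
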